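\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,float,tikz}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Planar cubic hypohamiltonian graphs\\ of cyclic connectivity five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
A non-Hamiltonian graph is hypohamiltonian if all of its vertex-deleted
subgraphs are Hamiltonian. The cyclic connectivity of a planar cubic graph is
at most 5, and McKay showed that three hypohamiltonian graphs on 76 vertices
attain this value. Goedgebeur and Zamfirescu later found infinitely many planar
cubic hypohamiltonian graphs of girth 5, but their construction creates cyclic
4-edge-cuts. We show that there are infinitely many of cyclic connectivity 5,
and in fact exponentially many of order \(76+60k\). The proof rests on an
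operation that replaces a 5-cycle by a graph on 65 vertices. It applies to every
5-cycle of every cubic hypohamiltonian graph, and it preserves
hypohamiltonicity with no further hypothesis.

\section{Introduction}

A graph \(G\) is \emph{hypohamiltonian} if \(G\) has no Hamiltonian cycle but
\(G-v\) has one for each \(v\in V(G)\). Such a graph is 3-connected. A cubic
graph is \emph{cyclically \(k\)-edge-connected} if no set of fewer than \(k\)
edges separates two of its cycles, and the largest such \(k\) is its
\emph{cyclic connectivity}. A plane cubic graph has a face of length at most 5,
so its cyclic connectivity is at most 5.

In 1973, Chv\'atal \cite{Ch73} asked for a planar hypohamiltonian graph.
Thomassen found infinitely many in 1976 \cite{Th76}, and infinitely many cubic
ones in 1981 \cite{Th81}. In the latter paper he introduced an operation on
4-cycles that preserves hypohamiltonicity. Araya and Wiener \cite{AW11} showed
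that planar cubic hypohamiltonian graphs exist on 70 vertices and on every even
number \(n\geq 86\) of vertices. The first examples of girth 5 were found by
McKay in a computer search.

\begin{theorem}[McKay \cite{McKay17}]\label{thm:mckay}
There are three planar cubic hypohamiltonian graphs of cyclic connectivity
\(5\) on \(76\) vertices, and none on fewer vertices.
\end{theorem}

McKay asked whether there are infinitely many planar cubic hypohamiltonian
graphs of girth 5. Goedgebeur and Zamfirescu answered this using the dot
product.

\begin{theorem}[Goedgebeur and Zamfirescu \cite{GZ18}]
There are infinitely many planar cubic hypohamiltonian graphs of girth \(5\).
\end{theorem}

Both the dot product and Thomassen's operation produce cyclic 4-edge-cuts.
Outside the plane, M\'a\v{c}ajov\'a and \v{S}koviera \cite{MS07} constructed
infinite families of cubic hypohamiltonian graphs of cyclic connectivity 5 and
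6. For planar graphs, to our knowledge, it has remained open whether cyclic
connectivity 5 occurs infinitely often. We prove that it does.

Our tool is an analogue for 5-cycles of Thomassen's operation. C.~T.~Zamfirescu
\cite{Za21} used a different operation on 5-cycles for the related class of
\(K_2\)-hypohamiltonian graphs. His operation requires the 5-cycle to satisfy
an extra condition, whereas ours does not. The graph we insert has inner faces
of lengths 5 and 8 only. Applying Grinberg's criterion modulo 3 to such graphs
is a classical idea \cite{Gr68,FY74,Th81}, as is growing a cycle one face at a
time.

In Section~\ref{sec:op} we define the operation and describe how cycles are
carried through it. In Section~\ref{sec:res} we prove that it preserves
hypohamiltonicity and cyclic 5-edge-connectivity, and we count the resulting
graphs. Section~\ref{sec:con} lists some open questions. The only
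computer-assisted result we use is the existence of one of the graphs in
Theorem~\ref{thm:mckay}. Everything else can be checked by hand from two tables.

\section{An operation on 5-cycles}\label{sec:op}

Subscripts on \(O,A,B,C,U,V,W,Q,t\) are read modulo 5. Let \(D\) be the
triangulated disc in Figure~\ref{fig:D}. Its outer cycle is
\(O_0O_1O_2O_3O_4\), which has no chord. Its 31 inner vertices and their
neighbours are listed in Table~\ref{tab:D}.

\begin{figure}[H]
\centering
\begin{tikzpicture}[scale=0.95,
  v/.style={circle,draw,fill=white,inner sep=0.5pt,minimum size=4.6mm,font=\tiny}]
\node[v] (Z) at (0,0) {$Z$};
\foreach \j in {0,...,4}{
  \node[v] (O\j) at ({72*\j+36}:5)   {$O_\j$};
  \node[v] (C\j) at ({72*\j}:3.5)    {$C_\j$};
  \node[v] (A\j) at ({72*\j+24}:3.5) {$A_\j$};
  \node[v] (B\j) at ({72*\j+48}:3.5) {$B_\j$};
  \node[v] (U\j) at ({72*\j}:2.6)    {$U_\j$};
  \node[v] (V\j) at ({72*\j+36}:2.2) {$V_\j$};
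  \node[v] (W\j) at ({72*\j}:1)      {$W_\j$};}
\foreach \j/\k in {0/1,1/2,2/3,3/4,4/0}{
  \draw (O\j)--(O\k) (O\j)--(C\j) (O\j)--(A\j) (O\j)--(B\j) (O\j)--(C\k)
        (C\j)--(A\j) (A\j)--(B\j) (B\j)--(C\k)
        (C\j)--(U\j) (A\j)--(U\j) (B\j)--(U\k)
        (A\j)--(V\j) (B\j)--(V\j) (U\j)--(V\j) (U\k)--(V\j) (V\j)--(V\k)
        (V\j)--(W\j) (V\j)--(W\k) (W\j)--(W\k) (W\j)--(Z);}
\end{tikzpicture}
\caption{The triangulated disc \(D\).}\label{fig:D}
\end{figure}

\begin{table}[H]
\centering
\begin{tabular}{c|l}
Vertex & Neighbours in cyclic order\\\hline
\(C_j\) & \(O_{j-1},\ O_j,\ A_j,\ U_j,\ B_{j-1}\)\\
\(A_j\) & \(O_j,\ B_j,\ V_j,\ U_j,\ C_j\)\\
\(B_j\) & \(O_j,\ C_{j+1},\ U_{j+1},\ V_j,\ A_j\)\\
\(U_j\) & \(C_j,\ A_j,\ V_j,\ V_{j-1},\ B_{j-1}\)\\
\(V_j\) & \(A_j,\ B_j,\ U_{j+1},\ V_{j+1},\ W_{j+1},\ W_j,\ V_{j-1},\ U_j\)\\
\(W_j\) & \(V_{j-1},\ V_j,\ W_{j+1},\ Z,\ W_{j-1}\)\\
\(Z\)   & \(W_0,\ W_1,\ W_2,\ W_3,\ W_4\)
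\end{tabular}
\caption{The inner vertices of \(D\).}\label{tab:D}
\end{table}

Let \(R\) be the inner dual of \(D\). Its vertices are the 65 triangles of
\(D\), and two of them are adjacent when they share an edge. The inner faces of
\(R\) correspond to the inner vertices of \(D\), and we give them the same
names. Thus the faces \(V_j\) have length 8 and all other inner faces have
length 5. The five vertices \(t_j=O_{j-1}O_jC_j\) have degree 2 and are called
\emph{terminals}. All other vertices of \(R\) are cubic. The outer cycle of
\(R\) is the union of the five paths
\[
Q_j=(\,t_j,\ O_jC_jA_j,\ O_jA_jB_j,\ O_jB_jC_{j+1},\ t_{j+1}\,),
\]
each of length 4. We regard \(O_j\) as the region lying outside \(Q_j\), and we
call two faces or regions \emph{neighbours} if they are adjacent in \(D\).

The disc \(D\) has the rotation \(j\mapsto j+1\). It also has the reflection
that fixes \(Z\) and exchanges
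\[
O_j\leftrightarrow O_{-j-1},\quad V_j\leftrightarrow V_{-j-1},\quad
A_j\leftrightarrow B_{-j-1},\quad C_j\leftrightarrow C_{-j},\quad
U_j\leftrightarrow U_{-j},\quad W_j\leftrightarrow W_{-j}.
\]
So every symmetry of the 5-cycle \(t_0t_1t_2t_3t_4\) extends to a symmetry of
\(R\). These symmetries have ten orbits on \(V(R)\), represented by
\begin{equation}\label{eq:orbits}
\begin{gathered}
O_{j-1}O_jC_j,\quad O_jB_jC_{j+1},\quad O_jA_jB_j,\quad
B_jC_{j+1}U_{j+1},\quad A_jU_jV_j,\\
A_jB_jV_j,\quad U_jV_{j-1}V_j,\quad V_{j-1}V_jW_j,\quad
V_jW_jW_{j+1},\quad W_jW_{j+1}Z.
\end{gathered}
\end{equation}
The second, fourth and fifth orbits have ten elements each, and the other seven
have five each.

Let \(G\) be a graph with an induced 5-cycle \(P=t_0t_1t_2t_3t_4\) whose
vertices are cubic in \(G\). We write \(G*P\) for the graph obtained by
deleting the five edges of \(P\) and attaching a copy of \(R\), with each
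terminal \(t_j\) identified with the vertex \(t_j\) of \(G\). This adds 60
vertices. If \(G\) is cubic, so is \(G*P\). If \(G\) is plane and \(P\) bounds
a face, we draw \(R\) in that face, and \(G*P\) is plane.

A cubic hypohamiltonian graph has no triangle, since a cycle avoiding one
vertex of a triangle would use the opposite edge and could be extended through
that vertex. Hence all of its 5-cycles are induced, and the operation applies
to each of them.

Let \(T\subsetneq\mathbb Z_5\) be nonempty. A sequence \(X\) of distinct inner
faces of \(R\) is \emph{\(T\)-admissible} if each of its members has exactly
one neighbour among the earlier members and the regions \(O_j\) with
\(j\in T\). The \emph{weight} \(w(X)\) is the number of members of \(X\), with
each \(V_j\) counted twice. Thus \(\sum_{f\in X}(|f|-2)=3w(X)\).

\begin{lemma}\label{lem:grow}
Let \(\Gamma\neq P\) be a cycle of \(G\), and suppose that
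\(T=\{j: t_jt_{j+1}\in E(\Gamma)\}\) is nonempty. If \(X\) is \(T\)-admissible,
then \(G*P\) has a cycle \(\Gamma'\) with the following properties.
\begin{enumerate}
\item[(i)] \(|\Gamma'|=|\Gamma|+3\,(|T|+w(X))\).
\item[(ii)] Outside \(R\), the cycles \(\Gamma'\) and \(\Gamma\) have the same
vertices.
\item[(iii)] \(\Gamma'\) avoids every vertex of \(R\) that, as a triangle of
\(D\), contains no member of \(X\) and no \(O_j\) with \(j\in T\).
\end{enumerate}
\end{lemma}

\begin{proof}
For each \(j\in T\), replace the edge \(t_jt_{j+1}\) of \(\Gamma\) by \(Q_j\).
This gives a cycle of length \(|\Gamma|+3|T|\). Put \(Y=\{O_j:j\in T\}\). We
add the members of \(X\) to \(Y\) one at a time, maintaining a cycle whose
edges in \(R\) are precisely those with exactly one side in \(Y\).

Let \(f\) be the next member of \(X\). By admissibility, exactly one edge \(e\)
of \(f\) lies on the current cycle. Each vertex of \(f\) is cubic in \(G*P\),
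so if it lies on the cycle, then one of its two edges on \(f\) does too. Hence
the cycle meets \(f\) only in \(e\) and its ends. Replacing \(e\) by the rest
of the boundary of \(f\) gives the next cycle, which is longer by \(|f|-2\).

This proves (i) and (ii). A vertex as in (iii) has no edge of \(R\) on
\(\Gamma'\). It has at most one other edge, so it does not lie on \(\Gamma'\).
\end{proof}

\section{Results}\label{sec:res}

We first show that the operation creates no Hamiltonian cycle.

\begin{theorem}[Grinberg's Theorem \cite{Gr68}]
Let \(\Gamma\) be a Hamiltonian cycle of a plane graph on \(n\) vertices. On
each side of \(\Gamma\), the sum of \(|f|-2\) over the faces \(f\) on that side
equals \(n-2\).
\end{theorem}

\begin{lemma}\label{lem:nonham}
If \(G\) is non-Hamiltonian, then so is \(G*P\).
\end{lemma}

\begin{proof}
Suppose that \(G*P\) has a Hamiltonian cycle. Exactly five edges leave \(R\),
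one at each terminal, and the cycle uses two or four of them. So it meets \(R\)
in one or two paths that cover \(V(R)\) and end at distinct terminals. It
suffices to cover \(V(P)\) by disjoint paths of \(P\) with the same pairs of
ends, since this gives a Hamiltonian cycle of \(G\). Note that
\(|V(R)|-2=63\equiv 0\pmod 3\), and that \(|f|-2\equiv 0\pmod 3\) for every
inner face \(f\) of \(R\).

Suppose there is one path. By symmetry it joins \(t_0\) to \(t_d\) with
\(d\in\{1,2\}\). Add an edge \(t_0t_d\) in the outer face of \(R\), so that it
bounds a face of length \(4d+1\) together with \(Q_0,\dots,Q_{d-1}\). The path
and the new edge form a Hamiltonian cycle of the resulting plane graph. The
side of this cycle containing the new face contains no other faces except inner
faces of \(R\). By Grinberg's Theorem, \(4d-1\equiv 0\pmod 3\). Hence \(d=1\),
and \(t_0t_4t_3t_2t_1\) is the required path of \(P\).

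Suppose there are two paths. By symmetry their ends are \(t_1,t_2,t_3,t_4\). By
planarity, they pair these vertices either as \(\{t_1,t_2\},\{t_3,t_4\}\) or as
\(\{t_1,t_4\},\{t_2,t_3\}\).

In the first case, add two edges in the outer face of \(R\): an edge \(t_2t_3\)
bounding a 5-face together with \(Q_2\), and an edge \(t_4t_1\) bounding a
9-face together with \(Q_4\) and \(Q_0\). The two paths and the two new edges
form a Hamiltonian cycle. Both new edges border the new outer face, so the
5-face and the 9-face lie on the side not containing it. Grinberg's Theorem
gives \(3+7\equiv 0\pmod 3\), which is false.

In the second case, \(t_1t_0t_4\) and \(t_2t_3\) are the required paths of
\(P\).
\end{proof}

The cycles in the vertex-deleted subgraphs come from Table~\ref{tab:X}. There
we abbreviate
\[
\Omega_j=V_j\,W_j\,W_{j-1}\,W_{j-2}\,W_{j-3},
\]
a sequence of weight 6. Semicolons divide each row into \emph{branches}. The
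first face of a branch is a neighbour of exactly one \(O_j\) with \(j\in T\),
and no later face of the branch is a neighbour of any such \(O_j\). Each later
face has exactly one earlier neighbour in its branch, and faces in different
branches are not neighbours. All of this is read off from Table~\ref{tab:D} or
Figure~\ref{fig:D}. So each row is \(T\)-admissible. Moreover,
\(|T|+w(X)=20\) in every row.

\begin{table}[H]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|l}
\(T\) & Avoided vertex & \(X\)\\\hline
\(\{0,1,2,3\}\) & none &
 \(B_0U_1\Omega_1U_2;\ \ B_2U_3;\ \ B_3U_4A_4B_4U_0\)\\
\(\{0,1,3\}\) & none &
 \(B_0U_1;\ \ B_1;\ \ C_3U_3\Omega_2A_2;\ \ B_3U_4A_4B_4U_0\)\\\hline
\(\{0,1,2\}\) & \(O_3O_4C_4\) &
 \(A_1U_1\Omega_0U_0B_4A_4U_4B_3A_3U_3;\ \ A_2U_2\)\\
\(\{0,1,2\}\) & \(O_4B_4C_0\) &
 \(A_0U_0;\ \ A_1U_1;\ \ A_2U_2;\ \ C_3U_3\Omega_3B_3C_4A_4\)\\
\(\{0,1,2\}\) & \(O_3A_3B_3\) &
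 \(A_0U_0B_4;\ \ A_1U_1;\ \ A_2U_2;\ \ C_3U_3\Omega_3U_4C_4\)\\
\(\{0,1,2\}\) & \(B_0C_1U_1\) &
 \(A_1;\ \ A_2U_2;\ \ C_3U_3V_3W_3W_2B_3C_4A_4B_4U_0V_0W_0\)\\
\(\{0,1,2\}\) & \(A_4U_4V_4\) &
 \(A_0U_0B_4;\ \ A_1U_1;\ \ A_2U_2;\ \ C_3U_3\Omega_3B_3C_4\)\\
\(\{0,1,2\}\) & \(A_0B_0V_0\) &
 \(A_1U_1;\ \ A_2U_2;\ \ C_3U_3\Omega_3B_3C_4A_4B_4U_0\)\\
\(\{0,1,2\}\) & \(U_0V_4V_0\) &
 \(A_0;\ \ A_1U_1;\ \ A_2U_2;\ \ C_3U_3\Omega_3B_3C_4A_4B_4\)\\
\(\{0,1,2\}\) & \(V_1V_2W_2\) &
 \(A_0;\ \ A_1U_1;\ \ A_2U_2;\ \ C_3U_3V_3B_3C_4V_4B_4W_3ZW_1\)\\
\(\{0,1,2\}\) & \(V_1W_1W_2\) &
 \(A_1U_1V_0;\ \ B_2V_2U_2V_3A_3W_4Z;\ \ C_0B_4A_4C_4\)\\
\(\{0,1,2\}\) & \(W_3W_4Z\) &
 \(A_0;\ \ A_1U_1;\ \ A_2U_2;\ \ C_3U_3V_3B_3C_4V_4B_4W_0W_1W_2\)
\end{tabular}
\caption{Admissible sequences. In the last ten rows, the avoided vertex
contains no member of \(X\) and none of \(O_0,O_1,O_2\).}\label{tab:X}
\end{table}

\begin{theorem}\label{thm:op}
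Let \(G\) be a hypohamiltonian graph, and let \(P\) be an induced \(5\)-cycle
whose vertices are cubic in \(G\). Then \(G*P\) is hypohamiltonian.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:nonham}, \(G*P\) is non-Hamiltonian. Let \(n=|V(G)|\), and
recall that a hypohamiltonian graph has at least 10 vertices. For each vertex
\(v\) of \(G*P\) we need a cycle of length \(n+59\) avoiding \(v\).

Suppose first that \(v\notin V(R)\). Let \(\Gamma\) be a Hamiltonian cycle of
\(G-v\), and define \(T\) as in Lemma~\ref{lem:grow}. Every vertex of \(P\) is
cubic, so it is incident with an edge of \(P\) on \(\Gamma\). Also
\(\Gamma\neq P\). Up to a symmetry of \(P\), we therefore have
\(T=\{0,1,2,3\}\) or \(T=\{0,1,3\}\). Lemma~\ref{lem:grow}, applied with the
corresponding row of Table~\ref{tab:X}, gives a cycle of length \((n-1)+60\)
avoiding \(v\).

Now let \(v\in V(R)\). The ten avoided vertices in Table~\ref{tab:X} represent
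the ten orbits in \eqref{eq:orbits}. After relabelling \(R\) and \(P\) by a
symmetry, we may assume that \(v\) is one of them. Let \(X\) be the sequence in
its row, and let \(\Gamma\) be a Hamiltonian cycle of \(G-t_4\). The vertices
\(t_0\) and \(t_3\) have degree 2 in \(G-t_4\), so \(\Gamma\) contains
\(t_0t_1\) and \(t_2t_3\). Hence \(T=\{0,1,2\}\) or \(T=\{0,2\}\). In the first
case, Lemma~\ref{lem:grow} with \(X\) gives the required cycle.

Suppose that \(T=\{0,2\}\). Each of the last ten rows has the following
properties: exactly one branch is attached to \(O_1\), and it starts with
\(A_1\); the face \(U_2\) lies in another branch; and none of \(B_1,C_2,V_1\)
occurs. Form a new sequence \(X'\) by listing first all branches not containing
\(A_1\), then \(B_1\), and then the branch of \(A_1\).

The neighbours of \(B_1\) are \(O_1,C_2,U_2,V_1,A_1\). So its only earlier
neighbour in \(X'\) is \(U_2\), and its only later one is \(A_1\), for which
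\(B_1\) takes the place of \(O_1\). Thus \(X'\) is \(\{0,2\}\)-admissible, and
\(|T|+w(X')=2+18=20\). None of the ten avoided vertices contains \(B_1\).
Lemma~\ref{lem:grow} with \(X'\) now gives a cycle of length \(n+59\) avoiding
\(v\).
\end{proof}

We turn to cyclic connectivity. Let \(G\) be a 3-connected plane cubic graph,
and let \(\Delta\) be its dual, which is a simple triangulation. Minimal edge
cuts of \(G\) correspond to cycles of \(\Delta\). Such a cut separates two
cycles of \(G\) exactly when the corresponding cycle has vertices of \(\Delta\)
on both sides. Hence \(G\) is cyclically 5-edge-connected if and only if
\begin{equation}\label{eq:dual}
\text{every 3-cycle of \(\Delta\) bounds a face, and every 4-cycle of
\(\Delta\) has a chord.}
\end{equation}

\begin{lemma}\label{lem:conn}
Let \(G\) be a \(3\)-connected, cyclically \(5\)-edge-connected plane cubic
graph, and let \(P\) bound a \(5\)-face. Then \(G*P\) is \(3\)-connected and
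cyclically \(5\)-edge-connected.
\end{lemma}

\begin{proof}
Let \(\Delta\) be the dual of \(G\). By \eqref{eq:dual}, the neighbours
\(O_0,\dots,O_4\) of the vertex of \(\Delta\) corresponding to \(P\) induce a
5-cycle. The dual \(\Delta'\) of \(G*P\) arises by deleting that vertex and
filling the 5-cycle with \(D\). It is a simple triangulation, so \(G*P\) is
3-connected. A 3-cycle or 4-cycle of \(\Delta'\) containing no inner vertex of
\(D\) is a cycle of \(\Delta\), and it is still facial or still has a chord,
respectively.

Let \(x\) be an inner vertex of \(D\), and let \(N(x)\) be its set of
neighbours. By Table~\ref{tab:D}, \(N(x)\) induces a cycle. So every 3-cycle
through \(x\) is facial. Consider a 4-cycle \(xayb\) in which \(y\) is not
adjacent to \(x\). We show that \(a\) and \(b\) are adjacent.

If \(y\notin V(D)\), then \(a\) and \(b\) both lie on the outer cycle of \(D\).
This forces \(x=C_j\) and \(\{a,b\}=\{O_{j-1},O_j\}\) for some \(j\), as
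required. If \(y\in V(D)\), then \(y\) has at least two neighbours in \(N(x)\).
Up to symmetry, the possibilities are as follows.
\[
\begin{array}{c|l}
x & y\\\hline
C_j & B_j,\ V_j,\ V_{j-1},\ A_{j-1}\\
A_j & O_{j-1},\ B_{j-1},\ V_{j-1},\ U_{j+1},\ C_{j+1}\\
U_j & O_j,\ B_j,\ W_j,\ A_{j-1},\ O_{j-1}\\
V_j & O_j,\ C_j,\ B_{j-1},\ W_{j-1},\ Z,\ W_{j+2},\ A_{j+1},\ C_{j+1}\\
W_j & U_j,\ V_{j+1},\ W_{j+2},\ W_{j-2},\ V_{j-2}\\
Z   & V_0,\ V_1,\ V_2,\ V_3,\ V_4
\end{array}
\]
In each case \(y\) has exactly two neighbours in \(N(x)\), and they are
adjacent. Thus \(\Delta'\) satisfies \eqref{eq:dual}.
\end{proof}

\begin{theorem}\label{thm:main}
For every \(k\geq 0\) there is a planar cubic hypohamiltonian graph of cyclic
connectivity \(5\) on \(76+60k\) vertices.
\end{theorem}

\begin{proof}
For \(k=0\) use Theorem~\ref{thm:mckay}. A plane cubic graph of cyclic
connectivity 5 has girth 5. By Euler's formula it has a 5-face, and the
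boundary of this face is an induced cycle. Theorem~\ref{thm:op} and
Lemma~\ref{lem:conn} now give the step from \(k\) to \(k+1\).
\end{proof}

Since any 5-face may be used at each step, the family is large.

\begin{corollary}\label{cor:count}
Let \(k\geq 1\) and \(n=76+60k\). There are at least \(5^{k-1}/(6n)\) pairwise
non-isomorphic planar cubic hypohamiltonian graphs of cyclic connectivity \(5\)
on \(n\) vertices. They can be chosen so that their face lengths are bounded by
an absolute constant.
\end{corollary}

\begin{proof}
Fix a plane embedding of a graph \(G_0\) from Theorem~\ref{thm:mckay}, a 5-face
bounded by a cycle \(P\), and a directed edge with neither end on \(P\). Call
this edge the \emph{root}. Put \(G_1=G_0*P\). Given
\(s=(s_1,\dots,s_{k-1})\in\mathbb Z_5^{k-1}\), obtain \(G_{i+1}\) from \(G_i\)
by applying the operation to the face \(U_{s_i}\) of the \(i\)th inserted copy
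of \(R\). Write \(G(s)=G_k\). As in Theorem~\ref{thm:main}, \(G(s)\) is a
planar cubic hypohamiltonian graph of cyclic connectivity 5.

Each step lengthens the five neighbours of the replaced face by 3. No face
\(U_j\) meets the outer cycle of \(R\), so no face is lengthened twice. Hence
the face lengths are bounded.

Let \(s\neq s'\), and let \(i\) be the first index with \(s_i\neq s'_i\). Both
sequences produce the same graph \(G_i\). Deleting the \(i\)th copy of \(R\)
from \(G_i\) leaves a connected graph, because facial cycles of 3-connected
plane graphs are non-separating. So there is a path from the root to the
terminal \(t_{s_i}\) of this copy that meets the copy only at that terminal.

This path is present in both \(G(s)\) and \(G(s')\), with the same cyclic order
of edges at each of its vertices. An orientation-preserving isomorphism fixing
the root would therefore fix the path, and would map the face \(C_{s_i}\) of the
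\(i\)th copy in \(G(s)\) to the same face in \(G(s')\). But this face has
length 8 in \(G(s)\) and length 5 in \(G(s')\).

We thus have \(5^{k-1}\) different rooted plane graphs. By Whitney's theorem
\cite{Wh32}, a 3-connected planar graph has a unique embedding up to
reflection. A cubic one on \(n\) vertices has \(3n\) directed edges, so it
accounts for at most \(6n\) of these rooted plane graphs.
\end{proof}

\section{Conclusions}\label{sec:con}

Infinitely many planar cubic hypohamiltonian graphs attain the largest cyclic
connectivity that planarity allows. This strengthens the answer of Goedgebeur
and Zamfirescu \cite{GZ18} to McKay's question. Theorem~\ref{thm:op} does not
assume planarity and uses nothing about \(G\) beyond its hypohamiltonicity. So
every further example of cyclic connectivity 5 will start an infinite family of
its own.

Our graphs all have order congruent to 16 modulo 60. We do not know whether
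every sufficiently large even order occurs. The operation also creates cyclic
5-edge-cuts that do not surround a single face, and it would be interesting to
find an infinite family without such cuts. Finally, one may ask the analogous
question for paths: is there a planar cubic hypotraceable graph of cyclic
connectivity 5?

\begin{thebibliography}{99}
\bibitem{AW11} M. Araya and G. Wiener, On cubic planar hypohamiltonian and
hypotraceable graphs, \emph{Electron. J. Combin.} 18 (2011), P85.
\bibitem{Ch73} V. Chv\'atal, Flip-flops in hypohamiltonian graphs,
\emph{Canad. Math. Bull.} 16 (1973), 33--41.
\bibitem{FY74} G. B. Faulkner and D. H. Younger, Non-Hamiltonian cubic planar
maps, \emph{Discrete Math.} 7 (1974), 67--74.
\bibitem{GZ18} J. Goedgebeur and C. T. Zamfirescu, Infinitely many planar cubic
hypohamiltonian graphs of girth 5, \emph{J. Graph Theory} 88 (2018), 40--45.
\bibitem{Gr68} E. J. Grinberg, Plane homogeneous graphs of degree three without
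Hamiltonian circuits, \emph{Latvian Math. Yearbook} 4 (1968), 51--58.
\bibitem{MS07} E. M\'a\v{c}ajov\'a and M. \v{S}koviera, Constructing
hypohamiltonian snarks with cyclic connectivity 5 and 6,
\emph{Electron. J. Combin.} 14 (2007), R18.
\bibitem{McKay17} B. D. McKay, Hypohamiltonian planar cubic graphs with girth 5,
\emph{J. Graph Theory} 85 (2017), 7--11.
\bibitem{Th76} C. Thomassen, Planar and infinite hypohamiltonian and
hypotraceable graphs, \emph{Discrete Math.} 14 (1976), 377--389.
\bibitem{Th81} C. Thomassen, Planar cubic hypohamiltonian and hypotraceable
graphs, \emph{J. Combin. Theory Ser. B} 30 (1981), 36--44.
\bibitem{Wh32} H. Whitney, Congruent graphs and the connectivity of graphs,
\emph{Amer. J. Math.} 54 (1932), 150--168.
\bibitem{Za21} C. T. Zamfirescu, \(K_2\)-Hamiltonian graphs: I,
\emph{SIAM J. Discrete Math.} 35 (2021), 1706--1728.
\end{thebibliography}

\end{document}
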